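# Demazure submodules of extremal weight modules for arbitrary symmetrizable Kac–Moody algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naito and Sagaki described the Demazure submodules of level-zero extremal weight modules in untwisted affine type by the initial and final directions of semi-infinite Lakshmibai–Seshadri (LS) paths. For every symmetrizable Kac–Moody algebra and every integral weight $\lambda$, we construct an explicit embedding of a crystal of LS paths into the extremal weight crystal $B(\lambda)$. This single embedding describes membership in both families of Demazure crystals. It is an isomorphism in every affine type. A rank 3 example shows that in indefinite type no description by initial directions can cover all of $B(\lambda)$ in general.

## 1. Introduction

Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra with simple roots $\alpha_i$ ($i\in I$), Weyl group $W$, and a weight lattice $P$ containing fundamental weights $\Lambda_i$. Let $U=U_q(\mathfrak g)$. We write $\mu_\beta=\langle\beta^\vee,\mu\rangle$ for a real root $\beta$, and $\mu_i=\mu_{\alpha_i}$.

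For $\lambda\in P$, let $V(\lambda)$ be Kashiwara's extremal weight module, with generator $v_\lambda=G(u_\lambda)$ and global basis $\{G(b):b\in B(\lambda)\}$. The Demazure submodule $V_w^\pm(\lambda)=U^\pm S_wv_\lambda$ is spanned by the $G(b)$ with $b$ in a subset $B_w^\pm(\lambda)$ of $B(\lambda)$.

### Previously known results

- For dominant $\lambda$, the crystal $B(\lambda)$ and its Demazure crystals are described by LS paths, by work of Littelmann, Kashiwara and Joseph; see [L94], [K96].
- For $\mathfrak g$ untwisted affine and $\lambda$ of level zero, Ishii, Naito and Sagaki [INS] identified $B(\lambda)$ with the crystal of semi-infinite LS paths. The main theorem of Naito and Sagaki [NS] describes $B_x^-(\lambda)$ by final directions under one normalization of this isomorphism. It describes $B_x^+(\lambda)$ by initial directions under a second normalization.
- Adachi and Koike [AdK] extended the isomorphism of [INS] to all twisted affine types, following Nomoto's work in type $A_{2\ell}^{(2)}$. They list the description of the Demazure crystals as an expected further result.
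- In indefinite type, for $\lambda$ outside the Tits cone and its negative, the results I know concern rank 2. There Sagaki–Yu [SY] and Hiasa [H] identify the component of $u_\lambda$ with a crystal of LS paths.

### New results

Let $W_\lambda$ be the subgroup generated by the reflections $s_\beta$ with $\lambda_\beta=0$. It can be smaller than the stabilizer of $\lambda$. Put $X=W/W_\lambda$, with the partial order generated by
$$x\prec s_\beta x\qquad(\beta\text{ a positive real root},\ (x\lambda)_\beta>0).$$
This is a quotient version of Dyer's twisted Bruhat orders [D]. Each generating step lowers $x\lambda$ by a positive integer multiple of $\beta$, so chains between two given elements have bounded length. We write $x\lessdot z$ for a cover.

A *path* of length $l\in\mathbb Q_{\ge0}$ is a weakly decreasing step function $\eta:(0,l]\to X$ with rational break points. Its first and last values are $\iota(\eta)$ and $\kappa(\eta)$. Let $\mathbb B(\lambda)$ be the set of paths of length 1 with the following property: at each break point $a$, the two adjacent values are joined by a chain of covers $y\lessdot s_\beta y$ with $a(y\lambda)_\beta\in\mathbb Z$. In affine level zero these are the semi-infinite LS paths (Remark 2).

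**Theorem A.** *Let $\mathfrak g$ be symmetrizable and let $\lambda\in P$ be arbitrary.*

1. *The set $\mathbb B(\lambda)$ is a crystal under Littelmann's root operators. The recursion (7) below defines a strict embedding $\Psi:\mathbb B(\lambda)\hookrightarrow B(\lambda)$, whose image contains the component of $u_\lambda$.*
2. *For all $\eta\in\mathbb B(\lambda)$ and $x\in X$,*
$$\Psi(\eta)\in B_x^+(\lambda)\iff \iota(\eta)\preceq x,\qquad \Psi(\eta)\in B_x^-(\lambda)\iff \kappa(\eta)\succeq x.$$
3. *We have $V_x^+(\lambda)\subset V_y^+(\lambda)\iff V_y^-(\lambda)\subset V_x^-(\lambda)\iff x\preceq y$. The stabilizer of $u_\lambda$ in $W$ is $W_\lambda$.*

**Theorem B.** *If $\mathfrak g$ is of any affine type, twisted or untwisted, then $\Psi$ is bijective. In particular, $V_x^+(\lambda)\cap V_y^-(\lambda)$ has the basis*
$$\{G(\Psi\eta):\eta\in\mathbb B(\lambda),\ \iota(\eta)\preceq x,\ \kappa(\eta)\succeq y\}.$$

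**Theorem C.** *Let $I=\{1,2,3\}$, let $a_{ij}=-3$ for $i\neq j$, and let $\lambda=-6\Lambda_1+17\Lambda_2-\Lambda_3$. There is $b\in B(\lambda)$ such that $\{x\in X:b\in B_x^+(\lambda)\}$ has no least element.*

Theorems A and B recover the characterization of [NS] with one explicit isomorphism for both signs. They also give the twisted affine description expected in [AdK], and Theorem A applies in every indefinite type. The stabilizer statement was known in affine type ([INS, Prop. 5.1.1], [AdK]).

Theorem C shows that the restriction to the image of $\Psi$ in Theorem A(2) cannot simply be removed. I do not determine for which indefinite pairs $(\mathfrak g,\lambda)$ the map $\Psi$ is onto.

## 2. Preliminaries

We use Kashiwara's tensor product rule and write $e_i,f_i$ for the crystal operators. Put $n^\pm=\max(\pm n,0)$. An element is *$i$-extremal* if it is an end of its $i$-string. It is *extremal* if all its $W$-translates are $i$-extremal for all $i$.

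A vector $v$ of weight $\mu$ with $\mu_i\ge0$ is *$i$-extremal* if $E_iv=F_i^{\mu_i+1}v=0$, and then $S_iv=F_i^{(\mu_i)}v$. The definition for $\mu_i\le 0$ is symmetric.

### Quoted facts

The following hold for every symmetrizable $\mathfrak g$.

**(F1)** ([K94]; [K05, §2].) The module $Ua_\mu$ has a global basis indexed by $\tilde B_\mu=B(\infty)\otimes t_\mu\otimes B(-\infty)$. The union $\tilde B$ of these crystals has the involution
$$(b_1\otimes t_\mu\otimes b_2)^*=b_1^*\otimes t_{-\mu-\mathrm{wt}\,b_1-\mathrm{wt}\,b_2}\otimes b_2^*.$$
The maps $S_w^*=*S_w*:\tilde B_\mu\to\tilde B_{w\mu}$ are crystal isomorphisms. We write
$$(p\,|\,\mu)=p\otimes t_\mu\otimes u_{-\infty},\qquad u_\mu=(u_\infty\,|\,\mu).$$
Then $G(p\,|\,\mu)=G(p)a_\mu$ and $S_wS_w^*u_\mu=u_{w\mu}$.

**(F2)** ([K94, Prop. 8.2.2]; [K05, §2.8].) We have $B(\mu)=\{b\in\tilde B_\mu:b^*\text{ extremal}\}$. The vectors $G(b)v_\mu$ with $b\in B(\mu)$ form the global basis of $V(\mu)$, and the other $G(b)v_\mu$ vanish. Moreover $G(b)v_\mu=G(S_w^*b)S_wv_\mu$. An element $b\in B(\mu)$ lies in $B_w^-(\mu)$ exactly when the last factor of $S_w^*b$ is $u_{-\infty}$. It lies in $B_w^+(\mu)$ exactly when the first factor of $S_w^*b$ is $u_\infty$.

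**(F3)** (The rank one step behind (F2); [K94, §8.2].) Let $M$ be the $U$-module generated by a vector $v$ of weight $\mu$, subject only to $v$ being $i$-extremal. The $G(b)v$ with $b\in\tilde B_\mu$ and $b^*$ $i$-extremal form a basis of $M$. The other $G(b)v$ vanish, and $G(b)v=G(S_i^*b)S_iv$.

**(F4)** ([K05, Prop. 2.8].) If $\beta$ is a positive real root and $\mu_\beta\ge0$, then $S_{s_\beta}u_\mu\in B_e^-(\mu)$.

**(F5)** ([K05, §2.7] and its mirror image.) For dominant $\Lambda$, the embedding $B(\infty)\to B(\Lambda)\otimes B(\infty)\otimes t_{-\Lambda}$ and its mirror image give a strict embedding
$$\tilde B_\mu\to B(\Lambda)\otimes\tilde B_\mu\otimes B(-\Lambda),\qquad u_\mu\mapsto u_\Lambda\otimes u_\mu\otimes u_{-\Lambda}.$$
It sends elements with first factor $u_\infty$ to elements with first factor $u_\Lambda$.

**(F6)** ([K96]; see also [NS03].) There are injective *dilations* $\sigma_N$ of $B(\pm\infty)$, fixing $u_{\pm\infty}$. They multiply $\mathrm{wt},\varepsilon_i,\varphi_i$ by $N$, intertwine $e_i,f_i$ with $e_i^N,f_i^N$, and commute with $*$. Setting $\sigma_Nt_\mu=t_{N\mu}$ gives dilations of $\tilde B$ with the same properties.

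### Conventions

**Rational elements.** We pass to the direct limits under dilation. This gives *rational* elements, with $\mu\in P\otimes\mathbb Q$, and operators $e_i^c,f_i^c$ for $c\in\mathbb Q_{\ge0}$. The original elements are called *integral*. The conditions in (F2) are invariant under dilation, so they define $B(\mu)$ and $B_w^\pm(\mu)$ for rational elements. In §§4–8 these sets include rational elements unless stated otherwise. Arguments with modules are made after a dilation that clears denominators.

**Duality.** The Chevalley involution induces $b_1\otimes t_\mu\otimes b_2\mapsto b_2^\vee\otimes t_{-\mu}\otimes b_1^\vee$. This map $\vee$ commutes with $*$, exchanges $e_i$ with $f_i$, and exchanges $B_w^\pm(\mu)$ with $B_w^\mp(-\mu)$. Replacing $\lambda$ by $-\lambda$ reverses the order on $X$.

**Tensor products.** We use $\Delta F_i=F_i\otimes1+K_i\otimes F_i$ and $\Delta E_i=E_i\otimes K_i^{-1}+1\otimes E_i$. Suppose $v,v'$ are $i$-extremal of weights $\mu,\mu'$ with $\mu_i\mu_i'\ge0$. Then $v\otimes v'$ is $i$-extremal and $S_i(v\otimes v')=S_iv\otimes S_iv'$. For $F\in U^-$ and any weight vectors $v,v'$,
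$$F(v\otimes v')=Fv\otimes v'+(\text{terms whose second factor has lower weight}).\tag{1}$$

### Rank one formulas

The tensor product rule gives
$$\varphi_i(p\,|\,\mu)=(\varphi_i(p)+\mu_i)^+,\qquad f_i^c(p\,|\,\mu)=(f_i^cp\,|\,\mu)\quad(0\le c\le\varphi_i(p\,|\,\mu)).\tag{2}$$
It also shows that $(p\,|\,\mu)^*$ is $i$-extremal if and only if $\varepsilon_i^*(p)\le\mu_i^+$. Assume this inequality for the rest of this subsection. Recall that $\varphi_i(p)+\varepsilon_i^*(p)\ge0$ always [K02, §2.2].

If $\mu_i\ge0$, put $p'=e_i^{*\max}p$. Then $\varphi_i(p)+\mu_i\ge0$, so $e_i$ acts on the first factor of $(p\,|\,\mu)$. The tensor product rule gives
$$S_i^*(p\,|\,\mu)=p'\otimes t_{s_i\mu}\otimes e_i^{\mu_i-\varepsilon_i^*(p)}u_{-\infty},\tag{3}$$
$$S_i^*f_i^{\max}(p\,|\,\mu)=(\tau_i^+p\,|\,s_i\mu),\qquad \tau_i^+p:=f_i^{(\varphi_i(p')-\varepsilon_i^*(p))^+}p'.\tag{4}$$

If $\mu_i\le0$ and $k=-\mu_i-\varphi_i(p)\ge0$, then $e_i^{\max}(p\,|\,\mu)=e_i^{\max}p\otimes t_\mu\otimes e_i^ku_{-\infty}$. Hence
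$$S_i^*e_i^{\max}(p\,|\,\mu)=(\tau_i^-p\,|\,s_i\mu),\qquad \tau_i^-p:=(f_i^*)^{\varphi_i(p)}e_i^{\max}p.\tag{5}$$

The maps $\tau_i^\pm$ are versions of Saito's reflections [S]. They do not depend on $\mu$, and they preserve integrality.

## 3. The order and the root operators

For $x\in X$ we have $s_ix=x$ exactly when $(x\lambda)_i=0$. For fixed $i$, let $x^\downarrow\preceq x^\uparrow$ be the elements of $\{x,s_ix\}$.

**Lemma 1.**

*(a) The maps $x\mapsto x^\uparrow$ and $x\mapsto x^\downarrow$ preserve the order.*

*(b) Let $z=s_\beta x\succ x$ with $\beta$ positive, $\beta\ne\alpha_i$ and $\langle\alpha_i^\vee,\beta\rangle>0$. Then $x\lessdot z$ if and only if $(x\lambda)_i(z\lambda)_i>0$ and $s_ix\lessdot s_iz$.*

*Proof.* (a) Consider a generating relation $x\prec y=s_\beta x$. If $\beta=\alpha_i$, the claim is trivial. Otherwise $s_i\beta>0$, so $s_ix\prec s_iy$. Then both $x$ and $s_ix$ are $\preceq y^\uparrow$, and both $y$ and $s_iy$ are $\succeq x^\downarrow$.

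(b) We have $(z\lambda)_i<(x\lambda)_i$. If $(x\lambda)_i\ge0\ge(z\lambda)_i$, then by (a) either $x\prec s_ix\preceq z$ or $x\preceq s_iz\prec z$. Equality would force $\beta=\alpha_i$, so $x\prec z$ is not a cover.

It remains to show that $s_i$ preserves any cover $x\lessdot z$ with $(x\lambda)_i(z\lambda)_i>0$. Suppose both numbers are positive and $s_ix\prec y\prec s_iz$. Then $x\preceq y^\downarrow\preceq z$, which forces $y=z$. This gives $x\prec s_ix\prec z$, a contradiction. The negative case is dual. ∎

**Remark 2.** The same proof works in Littelmann's poset $W\lambda$. By induction on the height of $\beta$, the relation $x\prec s_\beta x$ is a cover exactly when its image in $W\lambda$ is a cover. In affine level zero, the same condition characterizes the edges of the semi-infinite Bruhat graph ([INS, Prop. 4.2.1], [AdK]). So in that case $\preceq$ is the semi-infinite Bruhat order and $\mathbb B(\lambda)$ is the set of semi-infinite LS paths.

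Write $(x,r)$ for the constant path with value $x$ and length $r$, and $\eta\cdot\eta'$ for concatenation. For a path $\eta$ of length $l$, put
$$\mathrm{wt}\,\eta=\int_0^l\eta(s)\lambda\,ds,\qquad H(t)=\int_0^t(\eta(s)\lambda)_i\,ds,\qquad m=\min H,$$
and set $\varepsilon_i(\eta)=-m$ and $\varphi_i(\eta)=H(l)-m$.

- For rational $0\le c\le\varphi_i(\eta)$, define $f_i^c\eta$ by applying $s_i$ on the intervals where $\min(m+c,\min_{s\ge t}H(s))$ is strictly increasing in $t$.
- For rational $0\le c\le\varepsilon_i(\eta)$, define $e_i^c\eta$ by applying $s_i$ on the intervals where $\min(m+c,\min_{s\le t}H(s))$ is strictly decreasing in $t$.

These are Littelmann's mutually inverse operators [L95, §§1–2], lifted to $X$.

They preserve monotonicity. For $f_i^c$, consider adjacent values $y\succeq x$. By Lemma 1(a), the only case to check is that $x$ is reflected and $y$ is not. Then $(y\lambda)_i\le0$, since otherwise the reflected interval would extend further to the left. So $y=y^\uparrow\succeq x^\uparrow$. The case of $e_i^c$ is dual.

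## 4. The map $\Psi$

If $\lambda_\beta=0$, write $s_\beta=w^{-1}s_jw$. Then $(w\lambda)_j=0$, so $S_{s_\beta}v_\lambda=v_\lambda$. Thus $v_x=S_xv_\lambda$, $u_x=S_xu_\lambda$ and $B_x^\pm(l\lambda)$ are defined for $x\in X$. By (F4), applied to the weights $lx\lambda$, and by duality,
$$x\preceq y\ \Longrightarrow\ B_y^-(l\lambda)\subset B_x^-(l\lambda)\ \text{ and }\ B_x^+(l\lambda)\subset B_y^+(l\lambda).\tag{6}$$

For $b\in B_x^-(l\lambda)$ we have $S_x^*b=(p\,|\,lx\lambda)$. We call $p$ the *$x$-coordinate* of $b$ and write $b=[p]_x^l$. After dilation, $p$ is characterized by $G(b)=G(p)S_xv_{l\lambda}$. It therefore does not depend on the representative of $x$.

**Lemma 3.** *If $[p]_x^l$ exists and $l'\ge l$, then $[p]_x^{l'}$ exists.*

*Proof.* Put $\mu=x\lambda$. There is a homomorphism $V(l'\mu)\to V(l\mu)\otimes V((l'-l)\mu)$ sending the generator to the product of the generators. By (1), $G(p)v_{l\mu}\neq0$ implies $G(p)v_{l'\mu}\ne0$. ∎

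Define $\Psi(\eta)\in B^-_{\kappa(\eta)}(l\lambda)$ for every path $\eta$ of length $l$ as follows. The empty path goes to $(u_\infty\,|\,0)$, and
$$\boxed{\ \Psi(\eta\cdot(z,r))=[p]_z^{l+r}\quad\text{if}\quad\Psi(\eta)=[p]_z^l.\ }\tag{7}$$
This makes sense by (6) and Lemma 3. It is unaffected by subdividing a segment, and it commutes with dilation. The recursion is a crystal analogue of the Lakshmibai–Seshadri induction in standard monomial theory.

**Proposition 4.** *The map $\Psi$ preserves $\mathrm{wt},\varepsilon_i,\varphi_i$ and commutes with all $e_i^c$ and $f_i^c$.*

*Proof.* Weights are clearly preserved, so it suffices to treat $\varphi_i$ and $f_i^c$. We use induction on the number of segments. Let $\eta'=\eta\cdot(z,r)$, $\Psi(\eta)=[p]_z^l$ and $n=(z\lambda)_i$.

Suppose $n\le0$. By (2),
$$\varphi_i(\eta')=(\varphi_i(\eta)+rn)^+=(\varphi_i(p)+(l+r)n)^+=\varphi_i(\Psi\eta').$$
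For $c\le\varphi_i(\eta')$ we have $f_i^c\eta'=(f_i^c\eta)\cdot(z,r)$. Its image is $[f_i^cp]_z^{l+r}=f_i^c\Psi(\eta')$.

Suppose $n>0$. Then $\varphi_i(\eta)=\varphi_i(p)+ln$, so $\varphi_i(\eta')=\varphi_i(\eta)+rn=\varphi_i(\Psi\eta')$. For $c\le\varphi_i(\eta)$, argue as before. Otherwise $c=\varphi_i(\eta)+r'n$ with $0<r'\le r$, and
$$f_i^c\eta'=(f_i^{\max}\eta)\cdot(s_iz,r')\cdot(z,r-r').$$
By induction and (4), $\Psi(f_i^{\max}\eta)=[\tau_i^+p]^l_{s_iz}$. Using (4) again, and then (2),
$$\Psi\big((f_i^{\max}\eta)\cdot(s_iz,r')\big)=[\tau_i^+p]_{s_iz}^{l+r'}=f_i^{\max}[p]_z^{l+r'}=[f_i^cp]_z^{l+r'}.$$
Hence $\Psi(f_i^c\eta')=[f_i^cp]_z^{l+r}=f_i^c\Psi(\eta')$. ∎

## 5. Integrality

**Proposition 5.** *Let $x\lessdot z=s_\beta x$, let $l>0$, and put $n=l(x\lambda)_\beta$. Suppose $[p_z]_z^l=[p_x]_x^l$. Then $p_x$ is integral if and only if $n\in\mathbb Z$ and $p_z$ is integral.*

*Proof.* Put $\mu=lx\lambda$. Repeated use of Lemma 1(b) gives $i_1,\dots,i_r,j$ with the following properties, where $w_k=s_{i_k}\cdots s_{i_1}$ and $w=w_r$:

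- $w\beta=\alpha_j$;
- $(w_{k-1}\mu)_{i_k}$ and $(w_{k-1}s_\beta\mu)_{i_k}$ are nonzero and have the same sign $\epsilon_k$.

Let $C$ be the set of rational weights $\xi$ with $\xi_\beta=0$ and $\epsilon_k(w_{k-1}\xi)_{i_k}>0$ for all $k$. It contains the integral weight $\xi_0=x\lambda+z\lambda$.

Let $(j_1,\dots,j_{2r+1})=(i_1,\dots,i_r,j,i_r,\dots,i_1)$, a word for $s_\beta$. Call $b$ *good* if $(S^*_{j_{k-1}}\cdots S^*_{j_1}b)^*$ is $j_k$-extremal for every $k$.

**Claim.** For $\xi\in C$ and $\nu=\mu+\xi$, the element $(p_x\,|\,\nu)$ is good, and
$$S_{s_\beta}^*(p_x\,|\,\nu)=(p_z\,|\,s_\beta\nu).\tag{8}$$

To prove this, dilate so that everything is integral. Let $M$ be the module generated by $v$ of weight $\nu$, with the relations that $S_{j_{k-1}}\cdots S_{j_1}v$ is $j_k$-extremal for every $k$. Put $v'=S_{j_{2r+1}}\cdots S_{j_1}v$.

Impose these relations one at a time. By (F3), each step divides by a span of global basis vectors and then relabels the remaining ones by $S_{j_k}^*$. Hence the $G(b)v$ with $b\in\tilde B_\nu$ good form a basis of $M$, the other $G(b)v$ vanish, and $G(b)v=G(S_{s_\beta}^*b)v'$.

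Taking $b=S_{s_\beta}u_\nu$ and using (F4) gives $v'\in U^-v$. So for $b'=S_{s_\beta}^*(p_z\,|\,s_\beta\nu)$ we have
$$G(b')v=G(p_z)v'\in U^-v.$$

The sign conditions defining $C$ give a homomorphism $M\to V(\mu)\otimes V(\xi)$ with
$$v\mapsto v_\mu\otimes v_\xi,\qquad v'\mapsto S_{s_\beta}v_\mu\otimes v_\xi.$$
By (1), the image of $G(p_z)v'$ has leading term $G(p_z)S_{s_\beta}v_\mu\otimes v_\xi=G(p_x)v_\mu\otimes v_\xi\ne0$. Hence $b'$ is good.

Since $U^-v$ is spanned by the vectors $G(p)v$, it follows that $b'=(p\,|\,\nu)$ for some $p$. Applying (1) to $G(p)v$ gives $G(p)v_\mu=G(p_x)v_\mu\neq0$. So $p=p_x$, which proves the claim.

*Suppose $n\in\mathbb Z$.* For a large integer $N$, the integral weight $\nu=nw^{-1}\Lambda_j+N\xi_0$ satisfies $\nu-\mu\in C$. Then (8) shows that $p_x$ is integral if and only if $p_z$ is.

*Suppose $p_x$ is integral.* We must show $n\in\mathbb Z$. Take $\nu=\mu+N\xi_0$. Let $Y=Y_r\cdots Y_1$, where $Y_k=f_{i_k}^{\max}$ if $\epsilon_k=+$ and $Y_k=e_{i_k}^{\max}$ if $\epsilon_k=-$. Put $\tau=\tau_{i_r}^{\epsilon_r}\cdots\tau_{i_1}^{\epsilon_1}$.

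Both elements in (8) are good, because the word is palindromic. For large $N$, formula (4) or (5) therefore applies at each step, and
$$S_w^*Y(p_x\,|\,\nu)=(\tau p_x\,|\,w\nu),\qquad S_w^*Y(p_z\,|\,s_\beta\nu)=(\tau p_z\,|\,s_jw\nu).$$
By (8), $S_j^*$ sends the first of these elements to the second. Then (3) gives $n=(w\nu)_j=\varepsilon_j^*(\tau p_x)\in\mathbb Z$. ∎

**Corollary 6.** *A path $\eta$ of length 1 lies in $\mathbb B(\lambda)$ if and only if $\Psi(\eta)$ is integral. Hence $\mathbb B(\lambda)$ is a crystal, and $\Psi$ is a strict morphism from it to the integral crystal $B(\lambda)$.*

*Proof.* Choose any chain of covers at each break point. In (7), the coordinate starts at $u_\infty$ and changes only when we descend one of these covers, with $l$ equal to the break point. The element $\Psi(\eta)$ is integral exactly when the last coordinate is. Now apply Propositions 5 and 4. ∎

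## 6. Comparing extremal elements

**Proposition 7.** *If $u_y\in B_x^+(\lambda)$, then $y\preceq x$. If $u_y\in B_x^-(\lambda)$, then $y\succeq x$.*

*Proof.* By duality it suffices to prove the first statement. Replacing $\lambda$ by $x\lambda$, we may assume $x=e$.

Fix a regular dominant $\Lambda$. Its poset is $W$ with the Bruhat order $\le$. Let $\mathbb B_N$ be the crystal of paths for $\lambda$ of length $N\in\mathbb Z_{>0}$ whose image under $\Psi$ is integral. Put
$$Z=\{\pi\otimes\eta\in\mathbb B(\Lambda)\otimes\mathbb B_N:\ \iota(\eta)\preceq uW_\lambda\text{ for some }u\le\kappa(\pi)\}.$$
This is a path analogue of a construction in [K05, §3].

*Step 1: $Z\cup\{0\}$ is stable under $e_i$ and $f_i$.* Raising $\kappa(\pi)$ or lowering $\iota(\eta)$ preserves the condition. Write $w=\kappa(\pi)$. Two cases remain.

- Suppose $f_i$ acts on $\eta$ and raises $\iota(\eta)$. Then $\varepsilon_i(\eta)=0$, so $\varphi_i(\pi)=0$ and $s_iw<w$. Hence $u,s_iu\le w$, and $\iota(\eta)^\uparrow\preceq(uW_\lambda)^\uparrow$.
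- Suppose $e_i$ acts on $\pi$ and lowers $w$. Then $\varphi_i(\pi)=0$, so $\varepsilon_i(\eta)=0$ and $\iota(\eta)=\iota(\eta)^\downarrow$. Hence $\iota(\eta)$ lies below both $uW_\lambda$ and $s_iuW_\lambda$. One of $u,s_iu$ is $\le s_iw$.

*Step 2.* Write $y=s_{i_r}\cdots s_{i_1}W_\lambda$ and $y_k=s_{i_k}\cdots s_{i_1}W_\lambda$. Put
$$\pi_k\otimes\eta_k\otimes b_k=S_{i_k}\cdots S_{i_1}\big((e,1)\otimes(e,N)\otimes u_{-\Lambda}\big).$$
This element has weight $Ny_k\lambda$. We claim that, as $N$ varies, $\pi_k$ and $b_k$ stay in finite sets, and $\eta_k$ equals $y_k$ outside a set of measure $O(1)$.

Assume this for $k$, and let $i=i_{k+1}$ and $n=(y_k\lambda)_i$. If $n=0$, nothing changes. Otherwise $S_i$ consists of $N|n|$ applications of $f_i$, or of $e_i$, and each point of $\eta_k$ is reflected at most once.

The outer factors absorb $O(1)$ of the change of weight. So does the exceptional set of $\eta_k$, because all values of $\eta_k$ are subword products of $s_{i_k}\cdots s_{i_1}$. Hence the value $y_k$ is reflected on a set of measure $N-O(1)$. This proves the claim.

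In particular, for large $N$ the path $\eta_r$ takes the value $y$, so $y\preceq\iota(\eta_r)$.

*Step 3.* By hypothesis and dilation, $S_yu_{N\lambda}$ has first factor $u_\infty$. Its image under (F5) is $\Psi(\pi_r)\otimes\Psi(\eta_r)\otimes b_r$. So $\pi_r$ has weight $\Lambda$, which forces $\pi_r=(e,1)$. Step 1 now gives $y\preceq\iota(\eta_r)\preceq e$. ∎

Together with (6), this proves Theorem A(3).

## 7. End of the proof of Theorem A

Suppose all values of $\eta$ and $\eta'$ lie in a chain $x_1\succ\dots\succ x_s$. Let $\eta\sqcup\eta'$ be the path in which the lengths of the $x_k$-segments are added.

**Lemma 8.** *Suppose all segment lengths are integers, and let $l,l'$ be the total lengths. Under the natural map*
$$V((l+l')\lambda)\to V(l\lambda)\otimes V(l'\lambda),$$
*the image of $G(\Psi(\eta\sqcup\eta'))$ contains $G(\Psi\eta)\otimes G(\Psi\eta')$ with nonzero coefficient. Consequently, for either sign, if $\Psi(\eta\sqcup\eta')$ lies in $B_x^\pm$, so do $\Psi(\eta)$ and $\Psi(\eta')$.*

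*Proof.* Use induction on $s$, the case $s=0$ being trivial. Let $p,p',p''$ be the $x_s$-coordinates of $\Psi(\eta)$, $\Psi(\eta')$, $\Psi(\eta\sqcup\eta')$. Write
$$\Delta G(p'')=\sum c_{p_1,p_2}\,G(p_1)K_{p_2}\otimes G(p_2),$$
where the $K_{p_2}$ are Cartan monomials. By (F2), the coefficient in question is $c_{p,p'}$ times a power of $q$. Deleting the $x_s$-segments does not change $p,p',p''$. So $c_{p,p'}\neq0$ by induction.

The last assertion holds because the map sends $V_x^\pm$ into $V_x^\pm\otimes V_x^\pm$. ∎

Write $\eta\sim\eta'$ if the two paths are connected by operators $e_i^c,f_i^c$. Call $\eta$ *principal* if it is equivalent to a constant path.

**Lemma 9.** *For every chain of covers $x_1\gtrdot\dots\gtrdot x_s$, there are principal paths $(x_1,l_1)\cdots(x_s,l_s)$ with all $l_k$ arbitrarily large integers.*

*Proof.* Let $x\lessdot z=s_\beta x$, and let $\eta$ be empty or satisfy $\kappa(\eta)\succeq z$. We claim that there is $l_0$ such that
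$$\eta\cdot(z,l)\cdot(x,r)\sim\eta\cdot(z,l+r)\qquad\text{for all }l\ge l_0,\ r\ge0.\tag{9}$$

Use induction on the height of $\beta$. If $\beta=\alpha_j$ and $l$ is large, then $f_j^{\max}$ reflects exactly the last segment, which gives (9).

Otherwise choose $i$ as in Lemma 1(b). If $(x\lambda)_i$ and $(z\lambda)_i$ are positive, then
$$f_i^{\max}\big(\eta\cdot(z,l)\cdot(x,r)\big)=(f_i^{\max}\eta)\cdot(s_iz,l)\cdot(s_ix,r)$$
for all $l,r$. If they are negative, first append to $\eta$ a fixed $z$-segment, long enough that $H$ attains its minimum at the end. Then the same formula holds with $e_i^{\max}$. In both cases (9) follows from the claim for $s_ix\lessdot s_iz$.

Now choose $l_1,l_2,\dots$ successively so that (9) applies at each cover, and merge the segments starting from the right. ∎

**Proof of Theorem A(2).** We prove the equivalences for all nonempty paths. By dilation, assume all segment lengths are integers.

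Suppose $\Psi(\eta)\in B_x^\pm$. For every value $y$ of $\eta$, Lemma 8 gives $u_y=\Psi((y,1))\in B_x^\pm(\lambda)$. Proposition 7 then gives both forward implications.

The reverse implication for $B_x^-$ follows from (6) and (7). For $B_x^+$, let $\Psi^\vee$ be the mirror construction: reverse the path, apply the map $\Psi$ for $-\lambda$, and apply $\vee$. Then $\Psi^\vee(\eta)\in B^+_{\iota(\eta)}$ by construction. The maps $\Psi$ and $\Psi^\vee$ agree on constant paths. By Proposition 4 they agree on all principal paths.

Refine the values of $\eta$ to a chain of covers. Lemma 9 gives a principal path $\eta\sqcup\eta'$ with first value $\iota(\eta)$. Then $\Psi(\eta\sqcup\eta')\in B^+_{\iota(\eta)}$, and Lemma 8 gives $\Psi(\eta)\in B^+_{\iota(\eta)}$. Now apply (6). ∎

**Proof of Theorem A(1).** By Corollary 6, only injectivity remains. By the equivalences just proved, $\Psi(\eta)$ determines $z=\kappa(\eta)$.

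Suppose $\eta_1\cdot(z,r_1)$ and $\eta_2\cdot(z,r_2)$ have the same length and the same image. Assume $r_1\le r_2$ and that neither $\eta_1$ nor $\eta_2$ takes the value $z$. Comparing $z$-coordinates gives $\Psi(\eta_1)=\Psi(\eta_2\cdot(z,r_2-r_1))$. If $r_2>r_1$, this forces $\kappa(\eta_1)=z$, a contradiction. So $r_1=r_2$ and $\Psi(\eta_1)=\Psi(\eta_2)$. Induction on the number of segments finishes the proof. ∎

## 8. Proof of Theorem B

The image of $\Psi$ is a union of connected components. In nonzero level $B(\lambda)$ is connected, so assume that $\lambda$ has level zero. Let $\delta$ be the null root. Choose $I_0=I\setminus\{i_0\}$ whose reflections generate the finite group by which $W$ acts on level-zero weights modulo $\mathbb Q\delta$. We use two facts, valid in all affine types.

**(F7)** ([K94, §9.3] and [K02, Thm. 5.1]; see also [BN, §4].) Every component of the integral crystal $B(\lambda)$ contains an extremal element with weight in $W\lambda+\mathbb Q\delta$.

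**(F8)** ([AK, Lemma 1.4].) A level-zero weight can be made $I_0$-dominant by steps $\mu\mapsto s_i\mu$ with $\mu_i>0$.

The sum of all $V_x^-(\lambda)$ is a $U$-submodule, because $V^-_x\subset V^-_{x^\downarrow}$ and the latter is $E_i$-stable. So every element of $B(\lambda)$ lies in some $B_x^-(\lambda)$. By (F7) and Corollary 6, it suffices to prove the following.

**Claim.** *Let $l>0$, and let $b=[p]_x^l$ be extremal, with $p$ integral and $\mathrm{wt}\,b\in lW\lambda+\mathbb Q\delta$. Then $b=\Psi(\eta)$ for a path $\eta$ of length $l$.*

We use induction on the height of $-\mathrm{wt}\,p$. If $p=u_\infty$, take $\eta=(x,l)$. Otherwise put $D(b)=\{y:b\in B_y^-(l\lambda)\}$.

**Case 1: $x$ is not maximal in $D(b)$.** Then $D(b)$ contains a cover $z$ of $x$. The $z$-coordinate of $b$ has smaller height, and it is integral by Proposition 5. Apply the induction hypothesis.

**Case 2: $x$ is maximal in $D(b)$.** We first show that $\mathrm{wt}\,p\in\mathbb Q\delta$, using two observations.

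(i) If $(x\lambda)_i>0$, then $(\mathrm{wt}\,b)_i>0$. Otherwise $b=f_i^{\max}b$, which lies in $B^-_{s_ix}$ by (4). This contradicts maximality.

(ii) If $(x\lambda)_i\ge0$, then $s_ix$ is maximal in $D(S_ib)$. Recall that $B^-_{y^\downarrow}$ is a union of $i$-strings for every $y$. This fact, (i) and (4) give $s_ix\in D(S_ib)$. If $y\succeq s_ix$ lies in $D(S_ib)$, then $y^\downarrow\succeq x$ lies in $D(b)$. So $y^\downarrow=x$ and $y=s_ix$.

The condition $\mathrm{wt}\,b-lx\lambda\in\mathbb Q\delta$ is invariant under the moves $(b,x)\mapsto(S_ib,s_ix)$ of (ii). By (F8), these moves make $x\lambda$ dominant for $I_0$. Further moves, with $i\in I_0$ and $(x\lambda)_i=0$, make $(\mathrm{wt}\,b)_i\ge0$ for all such $i$. By (i), $\mathrm{wt}\,b$ is then $I_0$-dominant. Two dominant weights in one orbit modulo $\mathbb Q\delta$ agree modulo $\mathbb Q\delta$. Hence $\mathrm{wt}\,p\in\mathbb Q\delta$ for the original pair $(b,x)$.

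For any $p'$ with weight in $\mathbb Q\delta$, the elements $(p'\,|\,\mu)$ and $(p'\,|\,\mu)^*$ are both $i$-extremal exactly when
$$\varepsilon_i^*(p')\le\mu_i^+\quad\text{and}\quad\varepsilon_i(p')\le\mu_i^-.$$
In that case, (4) and (5) show that $S_iS_i^*(p'\,|\,\mu)=(p''\,|\,s_i\mu)$. Here $p''$ is $\tau_i^+p'$, $p'$ or $\tau_i^-p'$, according as $\mu_i$ is positive, zero or negative.

Therefore $S_wb=[p_w]^l_{wx}$ for all $w\in W$, with $p_w$ integral and $\mathrm{wt}\,p_w=\mathrm{wt}\,p$. Moreover, the inequalities
$$\varepsilon_i^*(p_w)\le s\,(wx\lambda)_i^+,\qquad\varepsilon_i(p_w)\le s\,(wx\lambda)_i^-\qquad(w\in W,\ i\in I)\tag{10}$$
hold for $s=l$.

Conversely, suppose (10) holds for a rational $s>0$. The same formulas give $S_wS_w^*(p\,|\,sx\lambda)=(p_w\,|\,swx\lambda)$ for all $w$. Since the two crystal structures commute, $(p\,|\,sx\lambda)$ and its image under $*$ are both extremal. So $[p]_x^s$ exists and is extremal.

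The $p_w$ range over a finite set, and $W\lambda$ is finite modulo $\mathbb Q\delta$. So (10) consists of finitely many distinct inequalities. Its least solution $a\le l$ is rational, and it is positive because $p\ne u_\infty$.

At $s=a$, some inequality in (10) is an equality with positive sides. If it is the second one for $(w,i)$, then by the formula for $\tau_i^-$ the first one is an equality for $(s_iw,i)$. So we may assume
$$\varepsilon_i^*(p_w)=a(wx\lambda)_i>0.$$
By (3), $[p_w]_{wx}^a$ lies in $B^-_{s_iwx}(a\lambda)$, and $s_iwx\succ wx$. Case 1 applies to this element, whose coordinate has the same height as $p$. So it is in the image of $\Psi$.

By Proposition 4, $[p]_x^a=\Psi(\eta')$ for some path $\eta'$. By §7, $\kappa(\eta')\succeq x$. Hence $b=\Psi(\eta'\cdot(x,l-a))$. ∎

## 9. Proof of Theorem C

Write weights in the basis $\Lambda_1,\Lambda_2,\Lambda_3$, and put $\nu=-\lambda=(6,-17,1)$. The Cayley graph of $W$, with edges $\{w,s_iw\}$, is a trivalent tree.

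We use Kashiwara's embeddings $B(\infty)\to B(\infty)\otimes B_i$ and $B(-\infty)\to B_i\otimes B(-\infty)$ [K93]. Here $b_i(n)\in B_i$ has weight $n\alpha_i$ and $\varphi_i=-\varepsilon_i=n$. Let
$$c=u_\infty\otimes t_\mu\otimes b_2(49)\otimes b_3(16)\otimes b_1(5)\otimes u_{-\infty},$$
with $\mu$ chosen so that $\mathrm{wt}\,c=\nu$. This represents an element of $\tilde B_\mu$, because the three colours are distinct. We show that $c$ is extremal.

**Heights.** Expand $u_{\pm\infty}$ into infinite tails of letters $b_i(0)$, in which every colour occurs infinitely often. The *height* of a letter $b_i(n)$ is $\zeta_i+n$, where $\zeta$ is the total weight to its left. Its *depth* is its height minus $\omega_i$, where $\omega$ is the weight of the whole word. Letters of the left tail have height 0, and letters of the right tail have depth 0.

By the tensor product rule, $-\varepsilon_i$ is the least height of an $i$-letter, and $-\varphi_i$ is the least depth of an $i$-letter.

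Suppose $\varepsilon_i=0$. Then $S_i=f_i^{\max}$ lowers the weight to the left of any gap by $m\alpha_i$, where $m$ is the least height of an $i$-letter to the right of that gap. So heights change by
$$h\mapsto h+3m\quad(\text{colour}\ne i),\qquad h\mapsto h-m_{\rm left}-m_{\rm right}\quad(\text{colour }i).\tag{11}$$
Here $m_{\rm left}$ and $m_{\rm right}$ refer to the two gaps next to the letter. If $\varphi_i=0$, the same statements hold for $S_i=e_i^{\max}$, with $m$ the least height of an $i$-letter to the left of the gap.

**Rising and falling words.** Call a word *$j$-rising* if:

- all $j$-letters have height $\ge0$;
- $h+2h'\ge0$ whenever a letter of colour $\ne j$ and height $h$ precedes a $j$-letter of height $h'$.

Apply $S_j$ to such a word. By (11), letters of colour $\ne j$ get height $\ge m\ge0$, and $j$-letters get height $\ge-m_{\rm right}$. Since $m$ is weakly increasing from left to right, the new word is $k$-rising for both $k\neq j$.

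Hence the extremality condition holds on every edge of the branch of the tree that begins with the $j$-edge. Only operators $f_i$ are applied as we move out along this branch.

Define *$j$-falling* dually, using depths and reading from right to left. The same conclusion holds for falling branches, with only operators $e_i$ applied.

**The computation.** Formula (11) gives the following table. The symbol $i_h$ denotes an $i$-letter of height $h$. The semicolon marks $t_\mu$, and the tails are omitted.

| $w$ | $w\nu$ | $S_wc$ | remaining edges |
|---|---|---|---|
| $s_3$ | $(9,-14,-1)$ | $1_0\,;\,2_{-3}\,3_{-1}\,1_4$ | 1-rising, 2-falling |
| $e$ | $(6,-17,1)$ | $1_0\,;\,2_{-3}\,3_0\,1_1$ | 2-falling |
| $s_1$ | $(-6,1,19)$ | $1_{-1}\,;\,2_0\,3_3\,1_{-6}$ | 3-rising |
| $s_2s_1$ | $(-3,-1,22)$ | $1_{-1}\,;\,2_{-1}\,3_6\,1_{-3}$ | 3-rising |
| $y=s_1s_2s_1$ | $(3,-10,13)$ | $1_0\,;\,2_{-4}\,3_3\,1_1$ | 3-rising, 2-falling |

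The four edges joining consecutive rows satisfy the extremality condition, since
$$\varepsilon_3(c)=\varepsilon_1(c)=\varepsilon_2(S_1c)=\varphi_1(S_2S_1c)=0.$$

The last column is read off from the heights and weights. For example, in the last row the rising condition reduces to $-4+2\cdot3\ge0$ and $-10+2\cdot13\ge0$. The falling condition reduces to $-10+2\cdot6\ge0$ and $-13+2\cdot10\ge0$.

The seven listed branches cover the rest of the tree. So $c$ is extremal, and $b=c^*\in B(\lambda)$.

**Conclusion.** By (F2), $b\in B_w^+(\lambda)$ exactly when the first factor of $S_wc$ is $u_\infty$. In the table this holds for $s_3$, $e$ and $y$, and it fails for $s_1$ and $s_2s_1$.

It also fails for $s_1s_3$ and $s_3y$, where the value of $m$ at the semicolon is 4 and 3 respectively. Only operators $f_i$ are applied along rising branches, so it fails on all of them.

Moving out along a falling branch goes up in $X$, and $s_3\prec e$. So every $x$ with $b\in B_x^+(\lambda)$ satisfies $x\succeq s_3$ or $x\succeq y$. Finally,
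$$s_3\lambda=\lambda+\alpha_3,\qquad y\lambda=\lambda+3\alpha_1+\alpha_2,$$
so $s_3$ and $y$ are incomparable. The set $\{x:b\in B_x^+(\lambda)\}$ therefore has two minimal elements and no least element. ∎
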